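\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\HH{\mathbb H}
\def\Sp{\mathbb S}
\def\d{\partial}
\def\m{\mathfrak m}
\def\n{\mathbf n}
\def\ve{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Hyperbolic mass and polyhedral boundaries]{The positive mass theorem for asymptotically hyperbolic manifolds with a polyhedral boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a positive mass theorem, with rigidity, for manifolds modelled at infinity on a domain in hyperbolic space bounded by finitely many totally geodesic or equidistant faces. The model may be the part of the hyperboloid over any convex Euclidean polyhedron which contains an open cone. The theorem holds in all dimensions $n\geq3$ and needs no spin structure. The case of one face was conjectured by Almaraz and de Lima, who proved it for spin manifolds.
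\end{abstract}

\maketitle

\section{Introduction}

A positive mass theorem says that a static reference space has the least energy among all initial data which approach it at infinity and obey a dominant energy condition. For Euclidean space this goes back to Schoen--Yau \cite{SY1} and Witten \cite{Wi}; see Brendle--Wang \cite{BW1} for arbitrary dimensions. For hyperbolic space the mass is a linear functional on static potentials. Its positivity is due to Wang \cite{Wa} and Chru\'sciel--Herzlich \cite{CH} in the spin case, and is now known in general \cite{CD,HJM,HKLZ,Ts}.

Almaraz and de Lima \cite{AdL1} took a hyperbolic half-space as the reference space. They conjectured that the mass vector is time-like and future directed when $R_g\geq-n(n-1)$ and the boundary is mean convex, except for the model itself, and they proved this for spin manifolds. In \cite{AdL2} they did the same for a domain bounded by one equidistant hypersurface. Domains with several faces have been studied in the compact case, in connection with Gromov's dihedral rigidity conjecture \cite{Li,CWg,CWn}.

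Here we remove the spin assumption and allow any number of faces. Identify $(\HH^n,b)$, $n\geq 3$, with $\R^n$ by projecting the hyperboloid, and put $r=|x|$ and $V_0=\sqrt{1+r^2}$. Let
\[
\Omega=\{x\in\R^n;\ a_i\cdot x\leq s_i,\ 1\leq i\leq I\},\qquad |a_i|=1,\quad I\geq 1,
\]
be a convex polyhedron, with no redundant inequality. We assume that it contains an open cone, that is, $a_i\cdot z>0$ for some unit vector $z$ and all $i$. The reference space is $\HH_\Omega=(\Omega,b)$. Set
\[
N_i=\frac{(s_i,a_i)}{\sqrt{1+s_i^2}}\in\Sp^n,\qquad \lambda_i=\frac{s_i}{\sqrt{1+s_i^2}}.
\]
The $i$-th face of $\HH_\Omega$ is umbilical with mean curvature $(n-1)\lambda_i$, and where two faces meet their outward normals have inner product $N_i\cdot N_j$. The mass $\m$ is defined in Section~\ref{sec:mass} as a linear functional on
\[
\mathcal N_\Omega=\{cV_0+v\cdot x;\ v\cdot a_i=0\text{ for all }i\}.
\]
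We call such a potential \emph{causal} if $c\geq|v|$ and $c>0$, and \emph{time-like} if $c>|v|$.

\begin{theorem}\label{main}
Let $(M^n,g)$ be asymptotically hyperbolic with model $\HH_\Omega$ (Definition~\ref{def:ah}), with faces $F_i$, outward normals $\nu_i$ and mean curvatures $H_i$. Assume that
\begin{equation}\label{dec}
R_g\geq-n(n-1),\qquad H_i\geq(n-1)\lambda_i,\qquad \langle\nu_i,\nu_j\rangle\leq N_i\cdot N_j\ \text{ on }F_i\cap F_j .
\end{equation}
Then $\m(V)\geq0$ for every causal $V\in\mathcal N_\Omega$. If equality holds for one such $V$, then $(M,g)$ is isometric to $\HH_{\Omega'}$, where $\Omega'$ is a convex polyhedron which agrees with $\Omega$ outside a compact set.
\end{theorem}

The last condition in (\ref{dec}) says that the dihedral angles are at most those of the model. Nothing is assumed about the topology of $M$ or the pattern in which its faces meet. The polyhedron $\Omega'$ is needed because bounded faces are invisible at infinity. If $\Omega$ contains a line, as does a wedge of any angle less than $\pi$, then $\Omega'=\Omega$. We record two consequences.

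\begin{theorem}\label{cor1}
If (\ref{dec}) holds and $g=b$ near infinity, then $(M,g)$ is isometric to some $\HH_{\Omega'}$ as above.
\end{theorem}

\begin{theorem}\label{cor2}
The positive mass conjectures of \cite{AdL1,AdL2} for a totally geodesic or equidistant boundary hold for all $n\geq3$, whether or not $M$ is spin.
\end{theorem}

General dihedral angles cannot be removed by reflection. We round off the corners as in Brendle \cite{Br} and record the angles in a map from the boundary to $\Sp^n$. This map comes from a version of Kirszbraun's theorem; for compact polytopes compare Bi \cite{Bi}. The main new step is in Section~\ref{sec:end}. There we cut the end down to a tube around a geodesic and move the mass into the tube by a conformal change. A negative mass then provides barriers for Jang's equation with a capillary boundary condition.

We regularize Jang's equation as in \cite{SY2} and combine it with the shielding principle of Lesourd--Unger--Yau \cite{LUY}, following Brendle--Wang \cite{BW2}. The resulting graph is excluded by capillary slicing. This method goes back to Gromov \cite{Gr}; see also \cite{KY}. It was recently carried out in all dimensions by Wang--Wang--Xie--Zhu \cite{WWXZ}, and Euclidean dihedral rigidity without spin is proved in \cite{DR}. We prove the shielded version that we need, using the conformal blow-up of singular sets introduced in \cite{BHHSZ,BW1}. The equality case follows the variational approach of \cite{HJM,HL}.

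\begin{remark}
We do not treat horospherical faces, or polyhedra which contain no open cone. Theorem~\ref{main} holds in every chart at infinity, so we do not discuss changes of chart.
\end{remark}

Sections~\ref{sec:ah} and \ref{sec:mass} contain the definitions. Sections~\ref{sec:cap} and \ref{sec:end} concern smooth boundaries, and the corners are rounded in Section~\ref{sec:round}. The theorems above are proved in Section~\ref{sec:pmt}.

\section{Asymptotically hyperbolic manifolds with corners}\label{sec:ah}

Throughout, $\eta$ is the outward unit normal of a boundary, and round balls have positive mean curvature. We write $\|\cdot\|$ for the trace norm of a linear map, the sum of its singular values. Points of $\Sp^n\subset\R\times\R^n$ are written $N=(N_0,N')$, and $\hat z=(0,z)$.

The map $Y(x)=(-1,x)/V_0$ takes $\HH^n$ onto an open hemisphere, with $b=V_0^2\,Y^*g_{\Sp^n}$. It takes convex subsets of $\R^n$ to convex sets, and $\Omega=\{Y\cdot N_i\leq0\text{ for all }i\}$. Put $\iota=V_0\,dY$. The \emph{Gauss map} of a smooth convex domain in $\R^n$ is $N=\iota(\eta)$. It equals $(s,a)/\sqrt{1+s^2}$ at a point with supporting half-space $\{a\cdot x\leq s\}$. The formula for the conformal change of mean curvature gives, in the metric $b$,
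\begin{equation}\label{gauss}
\d_\eta V_0=N_0V_0,\qquad H=(n-1)N_0+\|dN\| .
\end{equation}
The elements of $\mathcal N_\Omega$ are the solutions of $\nabla^2V=Vb$ with $\d_\eta V=\lambda_iV$ on the $i$-th face.

We consider connected sets $M=\{u_1\leq0,\dots,u_I\leq0\}$ in a smooth Riemannian $n$-manifold, where the $u_i$ are smooth. The faces $F_i=M\cap\{u_i=0\}$ may be empty or disconnected. At each point, the differentials of the $u_i$ which vanish there are required to be pairwise independent and negative on a common vector. We also require that the points lying on no other face be dense in $F_i$.

\begin{definition}\label{def:ah}
$(M,g)$ is \emph{asymptotically hyperbolic with model $\HH_\Omega$} if the complement of a compact set is identified with $\Omega\cap\{r>r_0\}$ by a diffeomorphism which matches faces with the same index, and:
\begin{enumerate}
\item $e=g-b$ satisfies $|e|+|\nabla e|+|\nabla^2e|=O(r^{-\tau})$ with respect to $b$, for some $\tau>n/2$;
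\item the functions $rE$, $rG_i$ and $r(\theta_{ij}-\theta^0_{ij})$ are integrable over the end, its faces and its edges, respectively.
\end{enumerate}
Here $E=R_g+n(n-1)$, $G_i=H_i-(n-1)\lambda_i$, $\cos\theta_{ij}=\langle\nu_i,\nu_j\rangle$ and $\cos\theta^0_{ij}=N_i\cdot N_j$. Edges are the faces of codimension two.
\end{definition}

We may assume that $u_i=Y\cdot N_i$ in the end. We extend $r$, $V_0$ and the causal potentials to positive functions on $M$.

\section{The mass functional}\label{sec:mass}

For $V\in\mathcal N_\Omega$ let $\mathbb U=V(\dv e-d\tr e)-e(\nabla V,\cdot)+(\tr e)\,dV$, computed with $b$. Let $S_r=\Omega\cap\{|x|=r\}$, with outward normal $\mu$, and let $\vartheta$ be the outward conormal of $S_r\cap F_i$ in $F_i$. As in \cite{AdL1,AdL2} we set
\[
\m_r(V)=\int_{S_r}\mathbb U(\mu)-\sum_i\int_{S_r\cap F_i}Ve(\nu_i,\vartheta).
\]

\begin{theorem}\label{thm:mass}
The limit $\m(V)=\lim_{r\to\infty}\m_r(V)$ exists. Moreover, let $0\leq\chi_R\leq1$ be compactly supported, uniformly bounded in $C^2$, and equal to $1$ on sets which exhaust $M$ as $R\to\infty$. Put $g_R=\chi_Rg+(1-\chi_R)b$ and
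\[
E^R=E(g_R)-\chi_RE(g),\qquad G_i^R=G_i(g_R)-\chi_RG_i(g).
\]
Then $E^R$ and $G_i^R$ are $O(r^{-\tau})$, and
\begin{equation}\label{cutmass}
\int_MVE^R+2\sum_i\int_{F_i}VG^R_i\longrightarrow-\m(V).
\end{equation}
\end{theorem}

\begin{proof}
Dots denote linearizations at $b$ in the direction $e$. Let $X_i$ be the tangential part of $e(\nu_i,\cdot)$. The usual variation formulas are $V\dot R=\dv\mathbb U$ and
\[
2\dot H_i=(d\tr e-\dv e)(\nu_i)-\dv_{F_i}X_i-\lambda_i\tr_{F_i}e .
\]
Since $\d_{\nu_i}V=\lambda_iV$, we get $\mathbb U(\nu_i)+2V\dot H_i=-\dv_{F_i}(VX_i)$. Along an edge the outward conormal of $F_i$ is $\mu_i=(\nu_j-\cos\theta^0_{ij}\,\nu_i)/\sin\theta^0_{ij}$, and differentiating $\langle\nu_i,\nu_j\rangle$ gives $e(\nu_i,\mu_i)+e(\nu_j,\mu_j)=2\dot\theta_{ij}$. Integration between $S_r$ and $S_{r'}$ therefore yields
\[
\m_{r'}(V)-\m_r(V)=\int V\dot R+2\sum_i\int_{F_i}V\dot H_i+2\sum_{\rm edges}\int V\dot\theta_{ij}.
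\]
The integrands differ from $VE$, $VG_i$ and $V(\theta_{ij}-\theta^0_{ij})$ by $O(r^{1-2\tau})$, which is integrable. So the limit exists. Now apply the same identity to $\chi_Re$, with $r'$ beyond its support. The left side of (\ref{cutmass}) then differs from $-\m_r(V)$ by tails of convergent integrals.
\end{proof}

\section{Capillary hypersurfaces in manifolds with boundary}\label{sec:cap}

\subsection{The boundary terms}
Let $X^m$ be a Riemannian manifold whose boundary has second fundamental form $\Pi$ and mean curvature $H$. Let $N:\d X\to\Sp^{m-1}$ be smooth, let $e$ be a unit vector, and write $\beta=N\cdot e=\cos\alpha$. Where $|\beta|<1$, put
\[
\n=(N-\beta e)/\sin\alpha\in\Sp^{m-2}.
\]
Let $\Sigma$ be a hypersurface with unit normal $\nu$ and $A=\nabla\nu$, such that $\langle\nu,\eta\rangle=-\beta\in(-1,1)$ on $\d\Sigma\subset\d X$. If $\mu$ is its outward conormal, then
\[
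\mu=\sin\alpha\,\eta+\beta\bar\nu,\qquad\nu=-\beta\eta+\sin\alpha\,\bar\nu,
\]
where $\bar\nu$ is a unit normal of $\d\Sigma$ in $\d X$.

Move $\Sigma$ by a vector field tangent to $\d X$ with normal component $u$. Up to a vector tangent to $\d\Sigma$, this field is $u\nu+u\cot\alpha\,\mu$ on $\d\Sigma$, and $\nu$ varies by $-\nabla u+u\cot\alpha\,A\mu$. Hence $\langle\nu,\eta\rangle+\beta$ varies by
\begin{equation}\label{q}
-\sin\alpha\,(\d_\mu u-qu),\qquad q=\cot\alpha\,A(\mu,\mu)+\frac{\Pi(\bar\nu,\bar\nu)}{\sin\alpha}+\frac{\d_{\bar\nu}\beta}{\sin^2\alpha}.
\end{equation}
Taking the divergence of $\eta=\sin\alpha\,\mu-\beta\nu$ along $\d\Sigma$ gives
\[
\sin\alpha\,(q+H_{\d\Sigma})=H+\beta H_\Sigma+\d_{\bar\nu}\beta/\sin\alpha .
\]
The trace norm of a block matrix is at least the sum of the trace norms of its diagonal blocks. Thus $\|dN\|\geq|\d_{\bar\nu}\beta|/\sin\alpha+\sin\alpha\|d\n\|$, where $\n$ is restricted to $\d\Sigma$. We conclude that
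\begin{equation}\label{bd}
\sin\alpha\,\big(q+H_{\d\Sigma}-\|d\n\|\big)\geq H-\|dN\|+\beta H_\Sigma .
\end{equation}

\subsection{Dimension descent}
For a function $\phi$ on an $m$-manifold put
\[
S(\phi)=R-2\Delta\phi-\tfrac m{m+1}|\nabla\phi|^2 .
\]

\begin{definition}
A \emph{shielded manifold} consists of $X^m$ and $N$ as above, $m\geq2$, smooth functions $\phi,\varrho$ on $X$ with $X_+=\{\varrho>0\}$ relatively compact, and a smooth $h\geq0$ on $X_+$ with $h\varrho\to\infty$ as $\varrho\to0$. Within $X_+$ we require:
\begin{enumerate}
\item $S(\phi)+\frac12h^2-2|\nabla h|>0$, and $H+\d_\eta\phi>\|dN\|$ on $\d X$;
\item $N$ equals a constant $N_\infty$ on $\d X\cap\operatorname{supp}h$;
\item some regular value of $N$ other than $N_\infty$ has an odd number of preimages.
\end{enumerate}
\end{definition}

Since $N$ is proper over $\Sp^{m-1}\setminus\{N_\infty\}$, condition (3) then holds for all such regular values.

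\begin{theorem}\label{shield}
There are no shielded manifolds.
\end{theorem}

We use the following facts on minimizers of the capillary energy with smooth data and wetting coefficient in $(-1,1)$. The interface is smooth up to the boundary outside a closed set of Hausdorff dimension at most $m-5$, which is empty if $m\leq4$ \cite[Theorem 1.1]{CEL}. Blow-up sequences subconverge to minimizers, and singular points converge to singular points \cite{DM}.

\begin{proof}
From a shielded manifold we construct one of dimension $l=m-1$, or reach a contradiction if $m=2$.

\emph{Step 1: a minimizer.} Choose $e$ so that $\pm e$ are regular values of $N$ and $-1<e\cdot N_\infty<0$. Minimize
\[
\int_{\d^*U\setminus\d X}e^\phi+\int_Uhe^\phi-\int_{\d^*U\cap\d X}\beta e^\phi
\]
over sets $U\subset X_+$ of finite perimeter. A minimizer exists, since $|\beta|\leq1$ makes this lower semicontinuous.

The minimizer stays away from $\{\varrho=0\}$. Indeed, let $x$ be in its support with $\varrho(x)$ small, and let $h_0$ be the infimum of $h$ on the ball of radius $t_0=c\varrho(x)$. We have $\beta<0$ there. Comparison with $U\setminus B_t(x)$ and the isoperimetric inequality show that $v(t)=|U\cap B_t(x)|$ satisfies $Cv'\geq v^{1-1/m}+h_0v$. So $Ct_0\geq v(t_0)^{1/m}\geq h_0^{-1}(e^{ch_0t_0}-1)$. This bounds $h_0t_0$, and hence bounds $\varrho(x)$ from below.

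Next let $N(p)=e$, so that $h=0$ near $p$. Take Fermi coordinates $(x,t)$ at $p$, with $t$ the distance to $\d X$. Let $D=(1+\delta)(dN_p^*dN_p)^{1/2}$, with $\delta>0$ so small that $\tr D<H+\d_\eta\phi$ at $p$. Put $F=t+\frac12Dx\cdot x$ and $Z=\nabla F/|\nabla F|$. Near $p$ we have $\dv(e^\phi Z)<0$, and on the boundary
\[
-\langle Z,\eta\rangle=1-\tfrac12|Dx|^2+O(|x|^3)\leq\beta .
\]
By the divergence theorem, adding the small set $\{F<\ve\}$ to $U$ lowers the energy unless $U$ already contains it. So $U$ contains a neighborhood of $N^{-1}(e)$. In the same way it misses a neighborhood of $N^{-1}(-e)$.

Thus the interface is compact, and $|\beta|<1$ on it. Let $\Sigma$ be its regular part and $\mathcal S$ its singular set.

\emph{Step 2: stability.} With $\nu$ pointing out of $U$ we have $H_\Sigma+\d_\nu\phi+h=0$ and $\langle\nu,\eta\rangle=-\beta$. Stability and the usual exhaustion argument give a function $u=e^\psi$ on $\Sigma$ with $\d_\mu u=qu$ and
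\[
-\Delta u-\langle\nabla\phi,\nabla u\rangle\geq\big(|A|^2+{\rm Ric}(\nu,\nu)-\nabla^2\phi(\nu,\nu)-\d_\nu h\big)u .
\]
Put $T=\nabla\psi+\nabla\phi/(m+1)$, with gradients taken on $\Sigma$. The Gauss equation turns this inequality into
\[
S_\Sigma(\phi+\psi)\geq S_X(\phi)+h^2-2\d_\nu h+|A|^2-\frac{(\d_\nu\phi)^2}{m+1}+\frac{m+1}m|T|^2 .
\]
Now $|A|^2\geq(h+\d_\nu\phi)^2/(m-1)\geq(\d_\nu\phi)^2/(m+1)-h^2/2$. Also $\beta h\leq0$ and $\sin\alpha\,\d_\mu\phi=\d_\eta\phi+\beta\d_\nu\phi$. Using (\ref{bd}) we obtain, for some $c_0>0$,
\begin{equation}\label{slice}
S_\Sigma(\phi+\psi)\geq c_0+|T|^2,\qquad H_{\d\Sigma}+\d_\mu(\phi+\psi)>\|d\n\| .
\end{equation}

\emph{Step 3: parity.} Choose a generic $e'\in\Sp^{m-2}$ such that the meridian from $e$ to $-e$ through $e'$ misses $N_\infty$. Its preimage under $N$ is a compact one-manifold which avoids $\mathcal S$ and crosses $\d\Sigma$ transversally. The endpoints lying in $U$ are the points of $N^{-1}(e)$. So $e'$ is a regular value of $\n|_{\d\Sigma}$ with an odd number of preimages.

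If $m=2$, then $\Sigma$ is a nonempty compact curve, and (\ref{slice}) fails at a minimum of $\phi+\psi$. If $m>2$ and $\mathcal S=\emptyset$, then $\Sigma$ is shielded with $h=0$ and $\varrho=1$.

\emph{Step 4: the singular set.} Suppose that $\mathcal S\neq\emptyset$, so $l\geq4$. Let $d\leq1$ be a smooth function on $\Sigma$ with bounded gradient, comparable to the distance from $\mathcal S$ in $X$. Put
\[
a=\frac{l-2}{l+1},\qquad\gamma=\frac{3a+a^2}2\in(0,2),\qquad\Delta_*=\Delta+\frac{am}{m+1}\langle\nabla\phi,\nabla\,\cdot\,\rangle .
\]
We claim that there is a function $v$ on $\Sigma$ with
\begin{equation}\label{green}
-\Delta_*v+v=d^{-2-\gamma},\qquad\d_\mu v=d^{-1-\gamma},\qquad cd^{-\gamma}\leq v\leq Cd^{-\gamma}.
\end{equation}

Embed a neighborhood of $\overline\Sigma$ isometrically in a Euclidean space. Since $H_\Sigma$ is bounded and $\langle\mu,\eta\rangle\geq c$, the divergence theorem gives $\int_{\d\Sigma}|f|\leq C\int_\Sigma(|\nabla f|+|f|)$. Minimality gives $|\Sigma\cap B_\rho|\leq C\rho^l$, and hence $|\d\Sigma\cap B_\rho|\leq C\rho^{l-1}$. The Michael--Simon inequality \cite{MS} now gives the Sobolev inequality for functions which need not vanish on $\d\Sigma$. By the resulting Gaussian bound for the heat kernel \cite{Da}, the minimal Neumann Green function of $-\Delta_*+1$ is at most $C|x-y|^{2-l}$.

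Fix $s\in(l-4,l-2-\gamma)$. The singular set of every blow-up limit has zero $s$-dimensional measure. By compactness, for small $\rho$ each set $\mathcal S\cap B_\rho$ is covered by balls with radii $\rho_j\in[c\rho,\rho/2]$ and $\sum\rho_j^s\leq\rho^s/2$. By iteration it is covered by $C(\rho/t)^s$ balls of any radius $t<\rho$. Therefore
\[
\int_{\Sigma\cap B_\rho}d^{-2-\gamma}+\int_{\d\Sigma\cap B_\rho}d^{-1-\gamma}\leq C\rho^{l-2-\gamma}.
\]
Define $v$ by integrating the data in (\ref{green}) against the Green function. Summing over dyadic annuli about $x$ gives $v(x)\leq Cd(x)^{-\gamma}$. For the lower bound, compare $v$ with $c\rho^{-2-\gamma}(\rho^2-|\cdot-x|^2)$ on $B_\rho(x)$, where $\rho$ is a small multiple of $d(x)$. This proves the claim.

Let $w=\gamma^{-1}\log(1+\ve v)$. Multiply the metric of $\Sigma$ by $e^{2w}$ and put $\tilde\phi=\phi+\psi-(l-2)w$. Then
\begin{align*}
e^{2w}\tilde S(\tilde\phi)&=S_\Sigma(\phi+\psi)-2\Delta w-2a\langle\nabla w,\nabla(\phi+\psi)\rangle-3a|\nabla w|^2\\
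&\geq c_0-2\Delta_*w-2\gamma|\nabla w|^2=c_0+\frac{2\ve(d^{-2-\gamma}-v)}{\gamma(1+\ve v)},
\end{align*}
which is positive for small $\ve$. On the boundary,
\[
e^w(\tilde H+\d_{\tilde\mu}\tilde\phi)>\|d\n\|+\d_\mu w,\qquad\d_\mu w\geq c/d .
\]

Near $\mathcal S$ the map $\n$ has bounded derivative and misses a neighborhood of $e'$. Contract it to $-e'$ within $\Sp^{l-1}\setminus\{e'\}$, using a slowly varying function of $\log d$ as the homotopy parameter. If this is done close enough to $\mathcal S$, the new map $\tilde\n$ has $\|d\tilde\n\|\leq c/d$ where it differs from $\n$. It equals $-e'$ for $d\leq d_0$, say.

Finally let $\varrho=\Lambda+\log d$. Since $e^w\geq c/d$, we have $|\tilde\nabla\varrho|\leq C_1$. Put $\tilde h=8C_1\Lambda\varrho^{-2}\zeta(d)$, where $\zeta$ is a cutoff supported in $[0,d_0)$ and equal to $1$ near $0$. Where $\zeta=1$ we have $2|\tilde\nabla\tilde h|\leq\tilde h^2/2$. Elsewhere $\tilde h$ and its gradient are $O(1/\Lambda)$, on a fixed compact set. For large $\Lambda$ we obtain a shielded manifold of dimension $l$.
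\end{proof}

\subsection{Jang's equation}
Given $(M^n,g)$, a symmetric two-tensor $k$ and $N:\d M\to\Sp^n$, set
\begin{align*}
\mathcal E&=R_g+(\tr k)^2-|k|^2-2|\dv k-d\tr k|,\\
\mathcal G&=H-N_0\tr_{\d M}k-|k(\eta,\cdot)^\top|-\|dN\| .
\end{align*}
For a function $f$ let $W_f=\sqrt{1+|\nabla f|^2}$ and
\[
\mathcal J(f)=\dv(\nabla f/W_f)-\tr k+k(\nabla f,\nabla f)/W_f^2 .
\]

\begin{proposition}\label{jang}
There is no compact $(M,g,k)$ with a smooth family $N^s:\d M\to\Sp^n$, $s\in[0,1]$, and a closed set $\mathcal C\subset\d M$ such that:
\begin{enumerate}
\item $\mathcal E>0$, and for all $s$ we have $\mathcal G>0$, $|N^s_0|<1$ and $\d_sN_0^s\leq0$.
\item Outside $\mathcal C$ the map $N^s$ is independent of $s$ and $N^s\cdot\hat z\geq0$.
\item $-z$ is a regular value of $(N^s)'/|(N^s)'|$ with exactly one preimage, which is independent of $s$.
\item There are continuous functions $f_\pm$ on compact neighborhoods $U_\pm$ of $\mathcal C$ in $M$, smooth on their relative interiors, with $\pm\mathcal J(f_\pm)<0$ and
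\[
\d_\eta f_+/W_{f_+}>N^1_0,\qquad\d_\eta f_-/W_{f_-}<N^0_0\qquad\text{on }\d M.
\]
At each frontier point of $U_\pm$, the function $\pm f_\pm$ has derivative $-\infty$ in some direction into $U_\pm$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a small $\delta>0$, and then a much smaller $\ve>0$. Let $s(\cdot)$ be nondecreasing, equal to $0$ below $-\delta/8$ and to $1$ above $\delta/8$. On the boundary of $X=M\times\R$ put $N(x,t)=N^{s(\ve t)}(x)$. We solve
\begin{equation}\label{jeq}
\mathcal J(f)=\ve f\ \text{ in }M,\qquad\d_\eta f/W_f=N_0(x,f)\ \text{ on }\d M .
\end{equation}

Let $\Sigma$ be the graph of a solution, with $\nu=(\nabla f,-1)/W_f$. We are in the setting of (\ref{q}), with $\beta=-N_0$ and $\n=N'/|N'|$. The equation says that $\Theta:=H_\Sigma-\tr_\Sigma k$ equals $\ve t$. Let $Z$ be the part of $k(\nu,\cdot)$ tangent to $\Sigma$, and $J=\dv k-d\tr k$. The variation of $\Theta$ with normal speed $u$ is
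\begin{equation}\label{var}
-\Delta u-2\langle Z,\nabla u\rangle-Pu,\qquad P=|A|^2+{\rm Ric}(\nu,\nu)+\tr_\Sigma\nabla_\nu k .
\end{equation}
The Gauss equation gives the identity of \cite{SY2}:
\[
2P=R_g+(\tr k)^2-|k|^2-2J(\nu)-R_\Sigma+|A-k|_\Sigma^2+\Theta^2+2\Theta\tr k+2\dv Z+2|Z|^2 .
\]
Translate $\Sigma$ by $-\d_t$, whose normal component is $u=1/W_f$. We find that (\ref{var}) equals $\ve(1-u^2)\geq0$. Since $\d_t\beta\geq0$, (\ref{q}) gives $\d_\mu u\geq qu$.

\emph{Existence.} Let $\vartheta$ be a function on $M$ with $\nabla\vartheta=-\eta$ on $\d M$. Comparison with $\pm(C/\ve-\Lambda\vartheta)$, for large $\Lambda$ and $C$, bounds $f$. To bound $\nabla f$, extend $\beta\eta$ to a field $B$ with $\sup|B|<1$, and put $w=1+\langle\nu,B\rangle$. On $\d\Sigma$ we have $\d_\mu\log w=q+O(1)$. So for large $\Lambda$ the maximum of $\log(w/u)+\Lambda\vartheta$ is interior. From $\Delta\nu=-|A|^2\nu+\nabla H_\Sigma+O(1)$ and $\nabla H_\Sigma=O(1+|A|)$ we get
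\[
\Delta w/w=-|A|^2+|A|^2/w+O(1+|A|).
\]
At the maximum $\nabla\log u=\nabla\log w+O(1)=O(1+|A|)$, and (\ref{var}) gives
\[
0\geq\tfrac12|A|^2+\ve(1-u^2)/u-C(1+|A|).
\]
This bounds $W_f$. The same bounds hold when $k$ and $N_0$ are multiplied by a parameter in $[0,1]$, and the linearized problem is invertible by the maximum principle. The continuity method and the estimates for conormal problems \cite[Chapter 10]{LU} give a smooth solution of (\ref{jeq}).

\emph{The height over $\mathcal C$.} By (4), the maximum of $f-f_+$ on $U_+$ is not on the frontier. If $\ve f\geq\delta/8$ at the maximum point, then (\ref{jeq}) contradicts the inequalities in (4). The same applies to $f_--f$. Hence $|\ve f|<\delta/4$ on $\mathcal C$ when $\ve$ is small.

\emph{The graph is shielded.} Put $T=\nabla\log u+Z$. There are positive constants $c,C$, independent of $\delta$ and $\ve$, such that
\[
R_\Sigma-2\dv T-2|T|^2\geq\mathcal E+2\Theta\tr k\geq c-C\Theta^2 .
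\]
On $\d\Sigma$ we have $\beta\tr_\Sigma k+\sin\alpha\,k(\nu,\mu)=\beta\tr_{\d M}k+\sin\alpha\,k(\eta,\bar\nu)$. So (\ref{bd}) gives
\[
\sin\alpha\,\big(H_{\d\Sigma}+\langle T,\mu\rangle-\|d\n\|\big)\geq\mathcal G-|\Theta|-O(\ve/\delta).
\]
For every function $\xi$,
\[
\int_\Sigma|\nabla\xi|^2+(\dv T+|T|^2)\xi^2-\int_{\d\Sigma}\langle T,\mu\rangle\xi^2=\int_\Sigma|\nabla\xi-\xi T|^2\geq0 .
\]
So the operator $-2\Delta+R_\Sigma-c+C\Theta^2$, with the condition $\d_\mu\xi=\langle T,\mu\rangle\xi$, is nonnegative. Let $e^\phi$ be its first eigenfunction. Where $|\Theta|\leq\delta$, both $S(\phi)$ and $H_{\d\Sigma}+\d_\mu\phi-\|d\n\|$ exceed a positive constant independent of $\ve$.

Where $|\Theta|\geq\delta/4$, the map $\n$ takes values in the closed hemisphere about $z$. Contract it to $z$ along meridians as $|\Theta|$ goes from $\delta/4$ to $\delta/3$. The contraction does not expand lengths and $|\nabla\Theta|\leq\ve$, so $\|d\n\|$ grows by $O(\ve/\delta)$. Put $\varrho=\delta^2-\Theta^2$ and $h=\zeta(\Theta)\varrho^{-2}$, where $\zeta=0$ on $[-\delta/2,\delta/2]$ and $\zeta=1$ near $\pm\delta$. Then $|\nabla h|\leq C_\delta\,\ve(1+h^2)$. By (3), $-z$ is a regular value with one preimage. For small $\ve$ this contradicts Theorem~\ref{shield}.
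\end{proof}

\section{Conformally hyperbolic ends}\label{sec:end}

Put $L=-\Delta+n$, $\mathcal B=\d_\eta-N_0$ and $c_n=4(n-1)/(n-2)$. By (\ref{gauss}), $LV_0=0$ and $\mathcal BV_0=0$ on a convex domain with the metric $b$.

\begin{proposition}\label{smooth}
Let $(M,g,k,N)$ have smooth boundary, with $\mathcal E>0$, $\mathcal G>0$ and $N\cdot\hat z>0$. Suppose that the following hold outside a compact set.
\begin{enumerate}
\item $M$ is the preimage under $Y$ of a smooth convex domain in $\Sp^n$ with $-\hat z$ in its interior, and $N$ is the Gauss map.
\item $k=g=(1+\varphi/c_n)^{4/(n-2)}b$, where $\varphi=O(r^{-1/2})$.
\item In the metric $b$, $L\varphi=\ve V_0^{-n-2}$ and $\mathcal B\varphi=C\varphi^2+\ve V_0^{-n-2}$ for constants $\ve$ and $C$.
\end{enumerate}
Then $\displaystyle\mathcal M(\varphi):=\lim_{r\to\infty}\int_{S_r}(\varphi\,\d_\mu V_0-V_0\,\d_\mu\varphi)\geq0$.
\end{proposition}

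\begin{proof}
Use upper half-space coordinates $p=(p',y)$ in which $-z$ is the origin and $z$ is at infinity. Then $V_0=\sigma/y$ with $\sigma=(1+|p|^2)/2$, and the component of $x$ orthogonal to $z$ is $p'/y$. In this proof derivatives and normals are Euclidean.

The end is a bounded region. Its ideal boundary is a smooth compact domain $K\subset\{y=0\}$ with $0$ in its interior, and $\d M$ meets $\{y=0\}$ transversally. Let $s$ be the signed distance from $p'$ to $\d K$, positive in $K$. Write $(s,y)=d(\cos\theta,\sin\theta)$, so that $d$ is the distance from $p$ to $\d K$. Put $\mathcal L=y\Delta-n\d_y$.

\emph{Step 1: asymptotics.} The function $\xi=y\varphi$ satisfies $\mathcal L\xi=-L\varphi$ and $\sigma\d_\eta(\xi/\sigma)=\mathcal B\varphi$. Let $\Gamma(\theta)=\int_0^\theta\sin^nt\,(2+\cos t)\,dt$. Near $\d K$,
\[
\mathcal L(d^j\Gamma)=y\,d^{j-2}\big(j(j-n)\Gamma-\sin^{n+1}\theta+O(d\,\theta^{n+1})\big).
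\]
On $\d M$ the angle $\theta$ stays away from $0$ and $\pi$. Hence there is $\delta\in(0,1/2)$ with the following property. For $2\leq j\leq n+2\delta$ and a cutoff $\zeta$ supported near $0$, the function $W=\zeta(d)d^j\Gamma+y^{n+1}-y^{n+2}$ satisfies
\[
\mathcal LW\leq-cy^{n+1},\qquad\sigma\d_\eta(W/\sigma)\geq cy^{j-1}
\]
for small $y$. Since $\mathcal L\sigma=0$, the maximum principle applies to $\xi/\sigma$. So $\mathcal B\varphi=O(y^{j-1})$ implies $|\xi|\leq CW$, and then $\varphi=O(y^{j-1})$. Starting from $j=2$ and using (3), we reach $j=n+2\delta$.

Write $g=(y+\psi_0)^{-2}|dp|^2$. Rescaled elliptic estimates give
\begin{equation}\label{psi0}
|\psi_0|+y|\nabla\psi_0|+y^2|\Delta\psi_0|\leq Cy^{n+1}d^{2\delta-1}.
\end{equation}
Regard $y$ as the radius in $\R^{n+3}$. Over the interior of $K$, the function $\xi/y^{n+1}$ is then a locally bounded solution of a Poisson equation with smooth data, so it is smooth. Thus $y^{-n}\d_y\psi_0\to(n+1)\alpha(p')$ locally uniformly, for a smooth function $\alpha=O(s^{2\delta-1})$. By dominated convergence, $\mathcal M(\varphi)$ is a negative multiple of $\int_K\sigma\alpha$. We assume that $\int_K\sigma\alpha>0$ and seek a contradiction.

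For a metric $(y+\psi)^{-2}|dp|^2$ with $k=g$, on a domain which is convex in the variable $x$ and carries its Gauss map, (\ref{gauss}) gives
\begin{equation}\label{conf}
\frac{\mathcal E}{n-1}=2\mathcal L\psi+2\psi\Delta\psi-n|\nabla\psi|^2,\qquad\frac{\mathcal G}{n-1}=-\sigma\,\d_\eta(\psi/\sigma).
\end{equation}

\emph{Step 2: an inequality on $K$.} We find $m>0$ and a function $f$ such that
\begin{equation}\label{f}
\dv(|p'|^{1-n}\nabla f)+(n^2-1)\alpha>0\quad\text{in }\operatorname{int}K\setminus\{0\}.
\end{equation}
Near $0$ it will equal $m|p'|^2+|p'|^3$. Near $\d K$ it will be $s^{1+\delta}$ plus a smooth function, and $f/\sigma$ will have negative outward derivative on $\d K$.

Let $f_0$ have the stated form near $0$, equal $s^{1+\delta}+m\sigma s$ near $\d K$, and be smooth elsewhere. Let $S$ be $\sigma$ times the left side of (\ref{f}) for $f_0$. Then $S$ is integrable and tends to $+\infty$ at $0$ and at $\d K$. Since $\dv(|p'|^{1-n}\nabla\sigma)=0$, we have $\int S=(n^2-1)\int\sigma\alpha+O(m)>0$ for small $m$. Truncating from above, we may take $S$ continuous on $K$. With $\omega=\sigma^2|p'|^{1-n}$, it suffices to find a smooth $f_1$ which vanishes near $0$, satisfies the Neumann condition, and has $\dv(\omega\nabla f_1)+S>0$. Then $f=f_0+\sigma f_1$ works.

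Suppose that no such $f_1$ vanishes on $B_\rho$. The Hahn--Banach theorem gives a probability measure on $K\setminus B_\rho$ which annihilates every $\dv(\omega\nabla f_1)$ and gives $S$ a nonpositive integral. Away from $\d B_\rho$ its density is a Neumann solution of $\dv(\omega\nabla v)=0$. It is positive, because $S>0$ near $0$. Normalize it at a fixed point and let $\rho\to0$. Harnack's inequality and Fatou's lemma give a positive Neumann solution $v$ on $K\setminus\{0\}$ with $\int Sv\leq0$. The extrema of $v$ on $K\setminus B_\rho$ are attained on $\d B_\rho$. Harnack's inequality for $v-\inf v$ on these spheres, whose constant is independent of $\rho$, shows that $v$ is constant. This contradicts $\int S>0$.

\emph{Step 3: cutting the end down to a tube.} By (\ref{f}) we can choose $f_2(p')$ with
\begin{equation}\label{f2}
\frac{p'\cdot\nabla f}{|p'|^2}-(n+1)\alpha|p'|^{n-1}<2f_2<\frac{\Delta f}{n-1}.
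\end{equation}
Extend $f$ to a function $P=f+y^2f_2+O(y^4)$, even in $y$. Near $0$ and near $\d K$ we take, respectively,
\[
P=m|p|^2+|p|^3+\kappa y^2|p|,\qquad P=(s^2+\kappa y^2)^{(1+\delta)/2}+(\text{a smooth function of }p'),
\]
with $\kappa>0$ small. Note that $\mathcal L|p|^2=0$, $\mathcal L|p|^3=3y|p|$ and $\mathcal L(y^2|p|)=O(y|p|)$. For $D^2=s^2+\kappa y^2$ we have
\[
\mathcal LD^{1+\delta}\geq(1+\delta)\big(\delta-n\kappa-o(1)\big)yD^{\delta-1},\qquad\d_yD^{1+\delta}=(1+\delta)\kappa yD^{\delta-1}.
\]
So these local choices satisfy (\ref{f2}), and we patch them by a partition of unity in $p'$. For $y\leq y_1$ small we then have
\[
\mathcal LP\geq cy\Xi,\quad\text{where }\Xi=|p|\,d^{\delta-1},\qquad\text{and}\qquad\d_\eta(P/\sigma)<0\ \text{ on }\d M .
\]

Cut $P$ off for $y_1/2\leq y\leq y_1$. For small $\epsilon>0$ put $\psi=\psi_0+\epsilon^{n-1}P$, and remove the set $\{y<\epsilon|p'|\}$ from the end. In the variable $x$ this intersects the end with a solid round cylinder, so convexity is preserved. We check that $\mathcal E$ and $\mathcal G$ remain positive. For $y\geq y_1/2$ this follows from compactness.

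For $y\leq y_1/2$, the terms in (\ref{conf}) which are bilinear in $\psi_0$ and $P$ are $O(\epsilon^{n-1}y^2\Xi)$, by (\ref{psi0}). Those quadratic in $P$ are $O(\epsilon^{2n-2}|p|\Xi)=O(\epsilon^{2n-3}y\Xi)$. Both are dominated by $\epsilon^{n-1}\mathcal LP$ if $y_1$ and then $\epsilon$ are small. So $\mathcal E>0$.

On the old boundary $\mathcal G$ increases. On the new boundary $\{y=\epsilon|p'|\}$ we have $\d_\eta\sigma=0$, and $\mathcal G$ is a positive multiple of
\[
\frac{\d_yP}y-\frac{p'\cdot\nabla P}{|p'|^2}+|p'|^{n-1}\Big(\frac{\d_y\psi_0}{y^n}+O(\epsilon d^{2\delta-1})\Big).
\]
Near $0$ this is $2\kappa|p|+O(|p|^{n-1})$. Near $\d K$ it is at least $cd^{\delta-1}-Cd^{2\delta-1}$. Elsewhere it is positive for small $\epsilon$, by (\ref{f2}).

Fix $\epsilon$. The old and new boundaries meet in a compact set, which we round off convexly in the variable $x$. The new normals are close to positive combinations of the two old ones, so $\mathcal G>0$ persists. The Gauss map has $|N_0|<1$, and $N\cdot\hat z\geq0$ because $-z$ is a recession direction.

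\emph{Step 4: closing the tube.} For a very small $t$, replace the boundary over $\{|p'|\leq t\}$ by a smooth convex radial graph $\mathcal C$ in $\{y>0\}$ which joins the cone smoothly. On $\mathcal C$ we have $p\cdot\eta\leq0$ and $\eta_y\leq-1/2$. For $\rho>0$, the Gauss map taken after the isometry $p\mapsto p/\rho$ is
\[
N^{[\rho]}=\Big(-\eta_y+\frac{2y\,p\cdot\eta}{\rho^2+|p|^2},\ \ \eta'-\frac{2(p\cdot\eta)\,p'}{\rho^2+|p|^2}+\frac{2\rho\,p\cdot\eta}{\rho^2+|p|^2}\,z\Big).
\]
On the cone $p\cdot\eta=0$, so there this is independent of $\rho$. We extend it by $N$ outside $\mathcal C$. The component $N_0^{[\rho]}$ is nondecreasing in $\rho$, and the component in $z^\perp\subset\R^n$ is a positive multiple of $p'$. So conditions (2) and (3) of Proposition~\ref{jang} hold.

Since $p\cdot\eta\leq0$, the cap is convex for the round metric $(\rho^2+|p|^2)^{-2}|dp|^2$. Hence (\ref{conf}) applies to $N^{[\rho]}$, with $\rho^2+|p|^2$ in place of $\sigma$. As $\psi>0$ near $0$,
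\[
\frac{\mathcal G}{n-1}\geq-|p|^2\,\d_\eta\big(\psi/|p|^2\big)\geq\epsilon^{n-1}\kappa y|p|-O(y^n)>0 .
\]
So condition (1) holds if $\rho$ decreases with $s$.

It remains to find the barriers. Let $F_-=y$ and $F_+=|p|^2/y$, and let $X_\pm$ be the unit fields in the directions $\pm\nabla F_\pm$. Near $0$ the mean curvatures of the level sets in the new metric satisfy
\begin{align*}
\frac{H_-}{n-1}-1&=\d_y\psi=\epsilon^{n-1}y\,(2m+o(1))>0,\\
\frac{H_+}{n-1}-1&=\d_y\psi+\frac{2y}{|p|^2}(\psi-p\cdot\nabla\psi)\leq-\epsilon^{n-1}y|p|\,(1-2\kappa-o(1))<0 .
\end{align*}
On the boundary, $X_-\cdot\eta=N_0^{[\infty]}>0$ and $X_+\cdot\eta=N_0^{[0]}<1$. Add to $F_+$ a small multiple of a function whose gradient on the boundary is $\eta$. This keeps $H_+<n-1$, and it increases $X_+\cdot\eta$ strictly wherever $X_+\neq-\eta$.

Choose constants $t_\pm$ so that the sets $U_\pm=\{F_\pm\leq t_\pm\}$ lie near $0$ and are neighborhoods of $\mathcal C$. Their frontiers meet the boundary transversally. Put $f_\pm=\mp\Lambda\sqrt{t_\pm-F_\pm}$. In the new metric, $\nabla f_\pm/W_{f_\pm}$ points along $X_\pm$ and has length less than $1$. As $\Lambda\to\infty$, this length tends to $1$ and $\mathcal J(f_\pm)\to H_\pm-(n-1)$, both uniformly. For large $\Lambda$ the inequalities in condition (4) therefore hold with $N_0^{[0]}$ and $N_0^{[\infty]}$. Since $\mathcal C$ is compact, they also hold with a small and a large value of $\rho$. This contradicts Proposition~\ref{jang}.
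\end{proof}

\section{Rounding the corners}\label{sec:round}

Let $\Sp^n_z=\{y\in\Sp^n;\ y\cdot\hat z>0\}$. In this section distances on spheres are chordal.

\begin{lemma}\label{kirsz}
Let $SB$ be the unit tangent bundle over a compact set $B$, and let $D\subset SB$ be closed. Let $\Phi_0:D\to\Sp^n_z$ be continuous and $\ell$-Lipschitz on each fiber, with $\ell<1$. Suppose that $\Phi_0$ is smooth near a compact set $D'\subset\operatorname{int}D$. Then there is a smooth $\Phi:SB\to\Sp^n_z$ which agrees with $\Phi_0$ on $D'$ and whose derivative along the fibers has operator norm less than $1$.
\end{lemma}

\begin{proof}
Fix a small $\delta$. Choose finitely many continuous vector fields $\xi_j$ with $|\xi_j|\leq1$, such that every unit vector is within $\delta$ of one of them. Choose $0=\delta_0<\delta_1<\dots<\delta$. We construct inductively continuous maps $y_j:B\to\Sp^n_z$ with
\begin{equation}\label{kz}
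y_j\cdot y>\ell^2\langle\xi_j,\xi\rangle+1-\ell^2-\delta_j
\end{equation}
for all \emph{earlier pairs} $(\xi,y)$ over the same point. These are the pairs $(\xi,\Phi_0(\xi))$ with $\xi\in D$, and $(\xi_i,y_i)$ with $i<j$.

Put $\tilde\xi=(\ell\xi,\sqrt{1-\ell^2-\delta_{j-1}})$, so $|\tilde\xi|\leq1$. Any two earlier pairs satisfy $y\cdot y'\geq\langle\tilde\xi,\tilde\xi'\rangle$. For every probability measure on earlier pairs it follows that $|\int y|\geq|\int\tilde\xi|\geq\langle\tilde\xi_j,\int\tilde\xi\rangle$. By the minimax theorem, some $y_*$ in the closed unit ball has $y_*\cdot y\geq\langle\tilde\xi_j,\tilde\xi\rangle$ for all earlier pairs. So (\ref{kz}) has a solution in the open ball, and it remains a solution over nearby points. The condition is convex, so a partition of unity gives a continuous solution. Push it in the direction $\hat z$ until it reaches the sphere. This preserves (\ref{kz}) and defines $y_j$.

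Now assign to a unit vector $\xi$, continuously, a convex combination $\Phi_1(\xi)$ of those $y_j$ with $|\xi_j-\xi|<2\delta$. As $\delta\to0$,
\[
|\Phi_1(\xi)-\Phi_1(\xi')|\leq\ell|\xi-\xi'|+o(1),\qquad|\Phi_1|=1-o(1),\qquad\Phi_1=\Phi_0+o(1)\ \text{on }D .
\]
Average over rotations of the fibers near the identity, at a scale which tends to zero slowly, and then smooth in the base. By interpolation with the second derivatives, the fiber derivative is then at most $\ell+o(1)$. Finally, patch with $\Phi_0$ near $D'$ by a fixed cutoff, and normalize.
\end{proof}

For large $\lambda$ let $M_\lambda=\{\sum_ie^{\lambda u_i}\leq1\}$, and put $p_i=e^{\lambda u_i}$ on $\d M_\lambda$. The functions $Y\cdot N_i$ are convex on the sphere where they are negative. So the end of $M_\lambda$ is as in Proposition~\ref{smooth}(1). Functions on a face are extended smoothly to $M$.

\begin{lemma}\label{round}
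Let $g'$ be a metric on $M$ which equals $b$ for $r\geq2R$. Suppose that $|N_i-N_j|\leq(1+\ve)|\nu_i-\nu_j|$ on $F_i\cap F_j$, with $\ve>0$ small. For large $\lambda$ there is a smooth $N:\d M_\lambda\to\Sp^n_z$, equal to the Gauss map for $r\geq3R$, such that
\[
H-(n-1)N_0-\|dN\|\geq\sum_ip_i\,G_i(g')-C\ve\qquad\text{for }r\leq3R .
\]
Near a compact subset of $F_i$ which meets no other face, $|N-N_i|\leq C\ve$ for large $\lambda$. The constant $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
Fix a closed round cap $\mathcal D\subset\Sp^n_z$ about $\hat z$ with the $N_i$ in its interior. There is a smooth family $\Psi_s:\mathcal D\to\mathcal D$, $s\in[0,1]$, of $1$-Lipschitz maps with $\Psi_0={\rm id}$ and $|\d_s\Psi_s|\leq C\ve$, such that $\Psi_1$ is $(1+\ve)^{-2}$-Lipschitz and constant near each $N_i$. To obtain it, first run the conformal flow towards $\hat z$ for time $C\ve$. Then gradually precompose with a $(1+\ve)$-Lipschitz map which collapses tiny balls about the $N_i$.

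Over $\{r\leq3R\}$, set $\Phi_0=\Psi_1(N_i)$ on a small closed neighborhood of $\nu_i(F_i)$. Set $\Phi_0=\Psi_1\circ\iota$ on the unit vectors over $\{r\geq2R\}$ which $\iota$ maps to $\mathcal D$. By the angle condition, Lemma~\ref{kirsz} applies. Define $N=\Phi(\eta)$ for $r\leq9R/4$ and $N=\Psi_{s}(\iota\eta)$ beyond, where $s=s(r/R)$ decreases from $1$ to $0$ on $[5/2,3]$. For $r\geq9R/4$ the inequality follows from (\ref{gauss}).

In the remaining compact region, $\eta$ is the normalization of $\sum p_i\nabla u_i$, whose length is bounded below. The second fundamental form is a bounded tensor plus
\[
\lambda\,\Big|\sum_ip_i\nabla u_i\Big|^{-1}\sum_ip_i\,du_i\otimes du_i\geq0 .
\]
Hence $\|dN\|\leq\ell'H+C'$ with $\ell'<1$ and $C'$ independent of $\lambda$. Fix a small $\delta$. Where some $p_i\geq1-\delta$, the map $N$ is locally equal to $\Psi_1(N_i)$, and $H\geq H_i-O(\delta)-o(1)$. Elsewhere two of the $p_i$ are at least $\delta/I$. The corresponding differentials are independent, so $H\geq c_\delta\lambda$. In both cases the inequality holds for large $\lambda$.
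\end{proof}

\section{The positive mass theorem and its consequences}\label{sec:pmt}

Let $(M,g)$ be as in Theorem~\ref{main}. We normalize causal potentials by $V(0)=1$, so that $V\leq2V_0$. A time-like $V$ becomes a multiple of $V_0$ after a boost which preserves $\HH_\Omega$. For such a $V$ we carry out the constructions of Sections~\ref{sec:end} and \ref{sec:round} in the boosted chart.

Take $\chi_R=\chi(r/R)$, equal to $1$ for $r\leq R$ and to $0$ for $r\geq2R$. The linearization of $\langle\nu_i,\nu_j\rangle$ is algebraic in $e$. So by (\ref{dec}), Lemma~\ref{round} applies to $g_R$ with $\ve=CR^{-2\tau}$. It also applies to $g'=g_R+th$, if $t$ is small and $h$ has compact support away from the sets $F_i\cap F_j$. We write $o(1)$ for quantities which tend to zero when first $\lambda\to\infty$ and then $R\to\infty$.

\subsection{A linear problem}
On $M$ let $\mathcal B=\d_{\nu_i}-\lambda_i$ on $F_i$. The pair $(L,\mathcal B)$ has the quadratic form
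\[
\mathfrak a(\psi)=\int_M(|\nabla\psi|^2+n\psi^2)-\sum_i\lambda_i\int_{F_i}\psi^2 .
\]
On $(M_\lambda,g')$ we use the coefficient $N_0$ instead. These domains are uniformly Lipschitz at unit scale; in the end, the constant field $z$ is uniformly transverse to their boundaries. So the trace inequality and the De Giorgi--Nash--Moser estimates hold uniformly.

\begin{lemma}\label{coer}
There are a smooth compactly supported $Q\geq0$ and, for each time-like $V$, a weight $\varrho$ comparable to $V$ with $|\nabla\log\varrho|\leq C$, such that
\[
\mathfrak a(\psi)+\int\Big(Q-\tfrac14|\nabla\log\varrho|^2\Big)\psi^2\geq c\|\psi\|_{H^1}^2 .
\]
The same holds on $(M_\lambda,g')$ for small $t$, large $R$ and $\lambda\geq\lambda(R)$. The function $Q$ and the constants are independent of $V$, $t$, $R$ and $\lambda$.
\end{lemma}

\begin{proof}
First consider $\Omega$ or its rounding, with the metric $b$. Let $\ell=\min_\xi(V_0-\xi\cdot x)$, where $\xi$ runs over the unit recession directions. Each function in this minimum is annihilated by $L$ and has $\mathcal B\geq0$. So $\ell$ and $V_0$ are positive supersolutions, and $\mathfrak a(\psi)\geq\int|\nabla\psi-\psi\nabla\log f|^2$ for both $f=\ell$ and $f=V_0$. Averaging gives
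\[
\mathfrak a(\psi)\geq\int|\nabla\log\varrho|^2\psi^2,\qquad\varrho=(V_0/\ell)^{1/2},\qquad|\nabla\log\varrho|^2=\frac{2V_0-\ell}{4V_0^2\ell}.
\]
There is a fixed $T$ such that $x-Tz$ is a recession vector for every $x$ in the domain. Hence $1/2\leq V_0\ell\leq C$. So $\varrho$ is comparable to $V_0$ and $|\nabla\log\varrho|\geq c$. The trace inequality now gives the estimate with $Q=0$. We rescale $\varrho$ to match $V$.

The estimate persists for functions supported far out in the end of $M$ or $M_\lambda$. There the metric is close to $b$, and $N_0$ differs from its model value by $O(\ve+r^{-\tau})$, except on a set whose measure tends to zero as $\lambda\to\infty$. A partition of unity, with $Q$ large on a fixed compact set, completes the proof.
\end{proof}

By the Lax--Milgram theorem, the problem $(L+Q)\varphi=q$, $\mathcal B\varphi=q_\d$ is uniquely solvable in each of $H^1$ and $\varrho^{\pm1/2}H^1$, for data in the corresponding $L^2$ spaces. It obeys the maximum principle. Since $LV$ and $\mathcal BV$ are $O(r^{-\tau}V)$, there is a unique $V_Q\in V+r^{1/2}H^1$ with $(L+Q)V_Q=0$ and $\mathcal BV_Q=0$. It is linear in $V$, and positive if $V$ is causal.

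Locally, $\d M_\lambda$ converges to $\d M$ as a uniformly Lipschitz graph, with gradients converging almost everywhere. Hence weak limits of solutions solve the limiting problem, and the convergence is locally uniform.

\subsection{The inequality}
Let $M_0\subset M$ be a compact set containing the support of $Q$. A \emph{variation} is a triple $(h,\pi,\varphi)$ of the following kind. The symmetric tensors $h$ and $\pi$ are smooth and supported in $M_0$, away from the sets $F_i\cap F_j$. The function $\varphi\in H^1$ has data $q=(L+Q)\varphi$ and $q_i=\mathcal B\varphi|_{F_i}$ which are continuous, compactly supported, and nonnegative outside $M_0$. With linearizations now taken at $g$, put
\begin{align*}
\dot{\mathcal E}&=\dot R(h)-2\tr\pi-2|\dv\pi|+L\varphi,\\
\dot{\mathcal G}_i&=\dot H_i(h)+\lambda_i\pi(\nu_i,\nu_i)-|\pi(\nu_i,\cdot)^\top|+\tfrac12q_i,\\
\dot\m(V)&=\int_MV_Q\,q+\sum_i\int_{F_i}V_Q\,q_i .
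\end{align*}
The variation is \emph{admissible} if $\dot{\mathcal E}\geq0$ on $M_0\cap\{E=0\}$ and $\dot{\mathcal G}_i\geq0$ on $M_0\cap F_i\cap\{G_i=0\}$. It is \emph{strict} if these inequalities are strict.

Let $\kappa>-1$ be the infimum of $\mathfrak a(\psi)/\int Q\psi^2$. It is attained by a positive continuous function $\psi_1\in r^{-1/2}H^1$ with $L\psi_1=\kappa Q\psi_1$ and $\mathcal B\psi_1=0$.

\begin{lemma}\label{slater}
For every $M_0$ large enough there is a strict variation with $\pi=0$.
\end{lemma}

\begin{proof}
It suffices to achieve $\dot{\mathcal E}\geq cQ$ and $\dot{\mathcal G}_i=0$. We may then add to $q$ and $q_i$ a small multiple of a cutoff equal to $1$ on $M_0$. If $\kappa\neq0$, take $h=0$ and $\varphi=\kappa\psi_1$.

If $\kappa=0$, we compensate for the kernel as in \cite{DS}. There is an $h$ supported in the interior with $\int\psi_1\dot R(h)=\int Q\psi_1$. Otherwise $\nabla^2\psi_1=\psi_1({\rm Ric}+ng)$. Integrating this along radial rays gives $|\psi_1|+|\nabla\psi_1|\geq c/r$ on an open cone, contrary to $\psi_1\in r^{-1/2}H^1$. By the Fredholm alternative we can now solve $L\varphi=Q-\dot R(h)$, $\mathcal B\varphi=0$.
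\end{proof}

\begin{theorem}\label{key}
If $V$ is causal, then $\m(V)\geq0$. If $\m(V)=0$, then $\dot\m(V)\geq0$ for every admissible variation.
\end{theorem}

\begin{proof}
By Lemma~\ref{slater} and approximation, it is enough to prove
\begin{equation}\label{goal}
\m(V)+t\,\dot\m(V)\geq-Ct^2\qquad\text{for small }t>0
\end{equation}
for a strict variation $(h,\pi,\varphi_0)$ with smooth $q$ and $q_i$. We do this for time-like $V$, with $C$ and the range of $t$ independent of $V$. The null case then follows by continuity.

On $(M_\lambda,g')$ put $u=1+\varphi/c_n$ and solve
\begin{align*}
(L+Q)\varphi&=tq-uE^R+\ve V_0^{-n-2},\\
\mathcal B\varphi&=\sum_ip_i(tq_i-2uG_i^R)+C_0(\varphi^2+\ve\chi_{3R})+\ve V_0^{-n-2},
\end{align*}
where $C_0$ is a large constant. The squared $L^2$ norms of $\varrho^{1/2}E^R$ and $\varrho^{1/2}G_i^R$ are $O(R^{n-2\tau})$. Lemma~\ref{coer}, the local sup estimate and the contraction principle give a smooth solution with
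\begin{equation}\label{est}
\|\varrho^{1/2}\varphi\|_{H^1}+\sup|\varphi|\leq Ct+o(1).
\end{equation}
It follows that $\varphi=O(r^{-1/2})$, and that $\varphi=t\varphi_0+O(t^2)+o(1)$ on $M_0$. Near the support of $\pi$, Schauder estimates give $|\nabla\varphi|\leq Ct+o(1)$.

Let $\tilde g=u^{4/(n-2)}g'$, and write $G=H-(n-1)N_0-\|dN\|$ with $N$ from Lemma~\ref{round}. The conformal change formulas and the convexity of $u^{(n+2)/(n-2)}$ give
\[
u^{\frac{n+2}{n-2}}E(\tilde g)\geq L\varphi+uE(g'),\qquad u^{\frac n{n-2}}G(\tilde g)\geq\tfrac12\mathcal B\varphi-C\varphi^2+uG(g').
\]
Put $k=\tilde g+t\big(\pi-\frac{\tr\pi}{n-1}g\big)$. Outside $M_0$, the equations for $\varphi$ and Lemma~\ref{round} show that $(\tilde g,k,N)$ has $\mathcal E>0$ and $\mathcal G>0$. On $M_0$ they give
\[
\mathcal E\geq\tfrac12E+t\dot{\mathcal E}-Ct^2-o(1),\qquad\mathcal G\geq\sum_ip_i\big(\tfrac12G_i+t\dot{\mathcal G}_i\big)-Ct^2-o(1).
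\]
These are positive for small $t$, because the variation is strict. So $\mathcal M(\varphi)\geq0$ by Proposition~\ref{smooth}.

Let $V_Q'=V+v$ be the analogue of $V_Q$ on $(M_\lambda,g')$. It satisfies $\|\varrho^{-1/2}v\|_{H^1}\leq C$. By Green's formula, $\mathcal M(\varphi)\geq0$ means that
\[
\int_{M_\lambda}V'_Q\,(L+Q)\varphi+\int_{\d M_\lambda}V'_Q\,\mathcal B\varphi\geq0 .
\]
Insert the equations for $\varphi$. The terms with $q$ and $q_i$ give $t\dot\m(V)+O(t^2)+o(1)$. In the terms with $E^R$ and $G_i^R$, the Cauchy--Schwarz inequality lets us replace $uV_Q'$ by $V$ at a cost $O(R^{n/2-\tau})$. By (\ref{cutmass}) they then give $\m(V)+o(1)$. The term with $\varphi^2$ is $O(t^2)+o(1)$ by (\ref{est}). The terms with $\ve$ are $O(\ve R^{n-1})=o(1)$. This proves (\ref{goal}).
\end{proof}

\subsection{The equality case}
Suppose that $\m(V)=0$ for a causal $V$.

\emph{Step 1: a potential and a conformal field.} We have $\kappa>0$. Otherwise $(0,0,-\psi_1)$ would be admissible, with $\dot\m(V)=-(1+\kappa)\int Q\psi_1V_Q<0$. So $\mathfrak a$ is coercive. Let $V_g=V_Q+L^{-1}(QV_Q)$, with the boundary condition $\mathcal B=0$. Then $V_g>0$, $LV_g=0$, $\mathcal BV_g=0$ and $V_g-V\in r^{1/2}H^1$. By self-adjointness,
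\[
\dot\m(V)=\int_MV_g\,L\varphi+\int_{\d M}V_g\,\mathcal B\varphi .
\]
Given $h$, $\pi$ and a compactly supported function $f$, choose $\varphi$ so that $\dot{\mathcal E}=-fE$ and $\dot{\mathcal G}_i=-fG_i$. Theorem~\ref{key} gives
\begin{multline}\label{kkt}
\int_MV_g\big(\dot R(h)-2\tr\pi-2|\dv\pi|+fE\big)\\
+2\sum_i\int_{F_i}V_g\big(\dot H_i(h)+\lambda_i\pi(\nu_i,\nu_i)-|\pi(\nu_i,\cdot)^\top|+fG_i\big)\leq0 .
\end{multline}

Varying $f$ shows that $E=0$ and $G_i=0$. Varying $h$ shows that the faces are umbilical and that
\[
\nabla^2V_g=V_g(g+T),\qquad T={\rm Ric}+(n-1)g .
\]
In particular $V_g$ is smooth up to the boundary, and local estimates give $V_g-V=O(r^{1/2})$ in $C^1$.

Varying $\pi$ and applying the Hahn--Banach theorem, we get a vector field $X$ with $|X|\leq V_g$ and tangent fields $\xi_i$ on the faces such that, for all $\pi$,
\[
-\int_MV_g\tr\pi+\sum_i\lambda_i\int_{F_i}V_g\,\pi(\nu_i,\nu_i)=\int_M\langle X,\dv\pi\rangle+\sum_i\int_{F_i}\pi(\nu_i,\xi_i).
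\]
So the Lie derivative of $g$ along $X$ is $2V_gg$. This expresses $\nabla^2X$ through $X$, $\nabla V_g$ and the curvature. Thus $X$ is smooth up to the boundary and $|\nabla X|=O(r)$. The boundary terms then give $\langle X,\nu_i\rangle=\lambda_iV_g$.

\emph{Step 2: the metric is hyperbolic.} The field $Z=\nabla V_g-X$ is tangent to all faces, and the symmetric part of $\nabla Z$ is $V_gT$. We use a cutoff argument in the manner of Herzlich \cite{He}. For the metric $g_R$ put
\[
\widehat G={\rm Ric}-\tfrac12\big(R_{g_R}+(n-1)(n-2)\big)g_R .
\]
This tensor is divergence free, equals $T$ for $r\leq R$, and vanishes for $r\geq2R$. In between, $\widehat G=O(R^{-\tau})$ and the symmetric part of $\nabla Z$ is $O(R^{1-\tau})$. Hence
\[
\int_{r\leq R}V_g|T|^2=\sum_i\int_{F_i}\widehat G(Z,\nu_i)+O(R^{n-2\tau}).
\]
Let $\Pi_i$ be the second fundamental form of $F_i$ in $g_R$, and $B_i=\Pi_i-(\lambda_i+G_i(g_R))g_R$. It is $O(R^{-\tau})$ and is supported in $\{R\leq r\leq2R\}$. The Codazzi equation gives $\widehat G(Z,\nu_i)=(\dv B_i)(Z)$. On an edge,
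\[
B_i(Z,\mu_i)+B_j(Z,\mu_j)=-Z(\theta_{ij}).
\]
Umbilical faces meet at a locally constant angle, so in the end $\theta_{ij}-\theta_{ij}^0$ is also supported in this annulus. Integrating by parts on the faces and then on the edges shows that the boundary term is $O(R^{n-1-2\tau})$. Therefore $T=0$ and $\nabla^2V_g=V_gg$.

If $n=3$, the curvature is $-1$. If $n\geq4$, the norm of the Weyl tensor times $|\nabla V_g|^2$ is constant along the orbits of the conformal field $\nabla V_g$. Orbits starting near an interior ideal point at which $V\geq cr$ run to infinity within $M$. Since $\tau>2$, the Weyl tensor vanishes on an open set. Einstein metrics are analytic, so again the curvature is $-1$.

\emph{Step 3: the global picture.} The metric $\bar g=V_g^{-2}g$ has constant curvature $V_g^2-|\nabla V_g|^2$ and totally geodesic faces. The metric $\bar b=V^{-2}b$ identifies $\HH^n$ with an open hemisphere, or with an open Euclidean half-space if $V$ is null. It makes $\HH_\Omega$ a convex polyhedron, whose ideal facet we call $K$.

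On approaching $K$ we have $\bar g/\bar b\to1$. The level sets $\{V_g=t\}$ have constant curvature, and they converge locally to $K$ in the Lipschitz sense as $t\to\infty$. So $\bar g$ and $\bar b$ have the same curvature. We may therefore develop the universal cover of $(M,g)$ into $\HH^n$ so that $V_g$ corresponds to $V$. The cover is locally convex for $\bar g$, its subsets $\{V_g\leq t\}$ are complete, and $\{V\leq t\}$ is convex for $\bar b$. Hence it is mapped isometrically onto a closed $\bar b$-convex set $P\subset\HH^n$.

As $\HH_\Omega$ is simply connected at infinity, the chart lifts near infinity to a proper embedding $F$ into $P$. On approaching $K$, the distortion of $F$ with respect to $\bar b$ tends to $1$. So $F$ extends to $K$ as the restriction of an isometry, which we may take to be the identity. Every blow-up of $F$ at a point of $K$ is then a rigid motion fixing the ideal facet, hence the identity. It follows that $F$ maps each unbounded face into its own supporting hyperplane.

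Thus $P$ lies in the polyhedron defined by the unbounded faces of $\Omega$, which agrees with $\Omega$ outside a compact set. Far out, the image of $F$ is open and closed in this polyhedron, so it contains a neighborhood of infinity. There is no room for a second lift of the end, and the covering is trivial. If $V$ is time-like, $P=\HH_{\Omega'}$ with $\Omega'$ as claimed. If $V$ is null, then $\Omega$ contains a line and convexity gives $P=\HH_\Omega$. This completes the proof of Theorem~\ref{main}.

\smallskip
Theorem~\ref{cor1} follows, since $\m=0$ when $g=b$ near infinity. For Theorem~\ref{cor2} take $I=1$. By Theorem~\ref{main}, the mass vector is time-like and future directed unless $(M,g)$ is isometric to the model. In that case it vanishes, by the chart invariance proved in \cite{AdL1,AdL2}.

\end{document}
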